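\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\s}{\sigma}

\begin{document}

\title[Noncomplex Lefschetz fibrations from double covers]
{Noncomplex $4$-manifolds with Lefschetz fibrations from double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K43; Secondary 32J15, 57M12}
\keywords{$4$-manifolds, Lefschetz fibrations, branched coverings.}

\maketitle

\section{Introduction}

B. Ozbagci and A. Stipsicz \cite{os} showed that a twisted fiber sum of two
copies of Y. Matsumoto's genus-$2$ Lefschetz fibration \cite{m} can have
fundamental group $\Z\oplus\Z_n$, and that its total space then has no complex
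structure. Such sums were found independently by I. Smith (see \cite{os}).
M. Korkmaz \cite{k} extended the result to every genus $g\geq 2$. His proof
derives a relation in the mapping class group, also found by C. Cadavid
\cite{c}, from a computation in the braid group. It then forms a sum of $g$
copies of the resulting fibration and reads off the fundamental group from the
vanishing cycles, separately for even and odd $g$. Complex structures are
excluded by the argument of \cite{os}, which rests on the Enriques--Kodaira
classification.

The purpose of this note is to give a short proof of Korkmaz's theorem
\cite[Theorem 1.1]{k}, in the following form.

\begin{theorem}\label{main}
Let $g\geq 2$. There are closed oriented smooth $4$-manifolds
$X_1,X_2,\ldots$, each with a relatively minimal genus-$g$ Lefschetz fibration
over $S^2$, such that $\pi_1(X_n)\cong\Z\oplus\Z_n$ and no $X_n$ is homotopy
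equivalent to a compact complex surface. In particular, the $X_n$ are pairwise
nonhomeomorphic, and neither orientation of $X_n$ comes from a complex
structure.
\end{theorem}

The proof runs as follows. Take a generic meromorphic function $f$ of degree
$2g-2$ on an elliptic curve $E$, and let $Y$ be a double cover of
$E\times\CP^1$ branched along the curve $f(x)=z^2$. The projection of $Y$ to
$\CP^1$ is a Lefschetz fibration of genus $g$. The projection to $E$ shows that
$Y$ is a blown-up sphere bundle over $E$, which gives its fundamental group,
Euler characteristic and signature. The manifold $X_n$ is a fiber sum of
\emph{three} copies of $Y$, one of them glued in by the $n$th power of a Dehn
twist. The twist makes $b_1$ equal to $1$, and the use of three copies makes
$c_1^2$ positive for both orientations. A complex surface with $c_1^2>0$ is
projective, so it cannot have $b_1=1$. The argument is the same for all $g$. It
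needs no relation among Dehn twists, no list of vanishing cycles, no
symplectic topology and no classification of surfaces.

Several ingredients come from earlier work. The idea of gluing by the $n$th
power of a Dehn twist is taken from \cite{os}. Fibrations with the same genus
and characteristic numbers as $Y$ are known: they are those of Matsumoto for
$g=2$ and of Y. Gurtas \cite{gu} for $g\geq 3$. They can be obtained from double
covers with singular branch curves by resolution and perturbation (cf.
\cite{m,fs}). Our branch curve is smooth, so that both steps disappear. The
closest construction is that of A. Akhmedov and B. Ozbagci
\cite[Section 3]{ao}. They apply Luttinger surgery to a product of surfaces,
sum with an elliptic surface, and interpret the result as a twisted sum of two
Gurtas fibrations. Their examples include the groups $\Z\oplus\Z_n$, and together
with \cite{os} they yield another proof of Korkmaz's theorem. See
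\cite{b,bk,hkm} for further noncomplex fibrations with odd $b_1$. In these three
papers, complex structures are again excluded by means of the classification.

\section{Branched double covers}\label{covers}

By a Lefschetz fibration we mean a smooth map from a closed oriented
$4$-manifold onto a closed oriented surface which is injective on its critical
set and has the form $z_1^2+z_2^2$ near each critical point, in complex
coordinates compatible with the orientations (cf. \cite{gs}). It is relatively
minimal if no fiber contains a sphere of square $-1$. We write $\chi$ for the
Euler characteristic and $\s$ for the signature. Homology has integer
coefficients.

Fix $g\geq 2$ and put $d=2g-2$. Let us call a nonconstant holomorphic map of
compact Riemann surfaces \emph{simple} if it has local degree $2$ at each
critical point and is injective on its critical set. The map
$h:\CP^1\to\CP^1$, $h(z)=z^2$, is simple, with critical values $0$ and $\infty$.

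\begin{lemma}\label{f}
There are a Riemann surface $E$ of genus $1$ and a simple map $f:E\to\CP^1$ of
degree $d$ for which $0$ and $\infty$ are regular values.
\end{lemma}

\begin{proof}
By the Riemann existence theorem \cite[Section III.4]{mi}, any sequence of
permutations with product $1$ that generates a transitive group is the
monodromy of a connected holomorphic covering of $\CP^1$, branched over
prescribed points. Put $\tau_0=(1\;\,2)$ and $\tau_i=(i\;\,i+1)$ for
$1\leq i\leq d-1$. Apply the theorem to the $2d$ transpositions
$\tau_0,\tau_0,\tau_1,\tau_1,\ldots,\tau_{d-1},\tau_{d-1}$, with branch points
in $\mathbb{C}\setminus\{0\}$. The covering $f:E\to\CP^1$ is simple, and
$\chi(E)=2d-2d=0$.
\end{proof}

Consider the curve
\[
B=\{(x,z)\in E\times\CP^1 : f(x)=h(z)\}.
\]
It is the pullback of the diagonal by $f\times h$, so it is cut out by a section
$s$ of $f^*\mathcal{O}(1)\boxtimes h^*\mathcal{O}(1)$. The two factors have even
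degrees $d$ and $2$, and a line bundle of even degree on a compact Riemann
surface has a square root. Hence $s$ is a section of $L^{\otimes 2}$ for some
line bundle $L$ on $E\times\CP^1$. Let
\[
Y=\{y\in L: y^2=s\}.
\]
This is a double cover of $E\times\CP^1$ branched along $B$. Denote its two
projections by
\[
p:Y\to\CP^1 \qquad\text{and}\qquad r:Y\to E.
\]

\begin{lemma}\label{local}
The space $Y$ is a smooth compact complex surface, and both $p$ and $r$ are
Lefschetz fibrations. A point $z$ is a critical value of $p$ exactly when $h(z)$
is a critical value of $f$. A point $x$ is a critical value of $r$ exactly when
$f(x)$ is a critical value of $h$.
\end{lemma}

\begin{proof}
Away from $B$ the covering is a local biholomorphism, so $Y$ is smooth there and
$p$ is a submersion. Let $(x_0,z_0)\in B$. Using a coordinate centered at
$f(x_0)=h(z_0)$, regard $f$ and $h$ as functions vanishing at $x_0$ and $z_0$. In
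a suitable local trivialization of $L$, the equation of $Y$ is
\[
y^2=h(z)-f(x).
\]
If $f'(x_0)\neq 0$, we can solve for $x$. Then $(y,z)$ are coordinates on $Y$, and
$p$ is a submersion. If $f'(x_0)=0$, then $f=u^2$ for a local coordinate $u$ on
$E$. Moreover $h'(z_0)\neq 0$, because $f$ and $h$ have no critical value in
common. Thus $h$ is a local coordinate on the base of $p$, the pair $(u,y)$ gives
coordinates on $Y$, and $p$ takes the form
\[
h=u^2+y^2.
\]
Since $f$ is simple, there is at most one such $x_0$ for each $z_0$. This proves
the assertions about $p$. For $r$, interchange $f$ and $h$ and replace $y$ by
$iy$.
\end{proof}

\begin{theorem}\label{block}
The surface $Y$ has the following properties:
\begin{enumerate}
\item[$(a)$] the fibration $p$ has genus $g$, is relatively minimal, and has a
section;
\item[$(b)$] $\chi(Y)=2d$, $\s(Y)=-2d$, and $r_*:\pi_1(Y)\to\pi_1(E)$ is an
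isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
A regular fiber $p^{-1}(z)$ is a double cover of $E$ branched at the $d>0$ points
of $f^{-1}(z^2)$. So it is connected and has Euler characteristic $-d=2-2g$. Each
irreducible component of any fiber of $p$ maps holomorphically onto the torus
$E$, and therefore is not a sphere.

A regular fiber of $r$ is a double cover of $\CP^1$ branched at two points, that
is, a sphere. The singular fibers of $r$ lie over the $2d$ points where $f$ is
$0$ or $\infty$. Each has the equation $y^2=w^2$, where $w=z$ or $w=1/z$, and so
consists of two spheres $y=\pm w$ meeting transversely at one point. Any of
these spheres is a section of $p$, which completes the proof of $(a)$.

Each of these spheres has intersection number $0$ with the fiber of $r$
containing it, and hence has square $-1$. Blowing down one sphere in each
singular fiber turns $r$ into an $S^2$-bundle over $E$. Such a bundle has
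$\chi=\s=0$, and its projection induces an isomorphism on $\pi_1$. As $Y$ is
recovered from it by $2d$ blow-ups, $(b)$ follows.
\end{proof}

Fix a regular fiber $F$ of $p$, and let $q:F\to E$ be the restriction of $r$. It
is a double covering with $d\geq 2$ branch points. A loop in $E$ based at a branch
point lifts to a loop in $F$. Therefore $q_*:\pi_1(F)\to\pi_1(E)$ is onto. Let
$N$ be its kernel, and let $K$ be the image of $N$ in $H_1(F)$. Since $\pi_1(E)$
is abelian, $K$ is the kernel of $q_*:H_1(F)\to H_1(E)$.

\begin{lemma}\label{curves}
There are oriented simple closed curves $c$ and $v$ on $F$ such that $q_*[c]$ is
primitive in $H_1(E)$, $[v]\in K$ and $v\cdot c=1$.
\end{lemma}

\begin{proof}
Choose a nonseparating simple closed curve $\gamma$ on $E$ missing the branch
points. Pushing $\gamma$ across one branch point changes the monodromy of $q$
along it. We may therefore assume that $q^{-1}(\gamma)$ has two components. Let
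$c$ be one of them, so that $q_*[c]=\pm[\gamma]$ is primitive.

Since $E\setminus\gamma$ is connected, there is an embedded arc $\alpha$ that
joins two branch points, avoids the others, and crosses $\gamma$ exactly once.
Then $v=q^{-1}(\alpha)$ is a simple closed curve that crosses $c$ exactly once.
Its image $\alpha$ is contractible, so $[v]\in K$. Orient $v$ so that
$v\cdot c=1$.
\end{proof}

\section{Noncomplex fiber sums}\label{sums}

We now construct the manifolds $X_n$ and prove Theorem \ref{main}. Choose a closed
disc $D$ of regular values of $p$ centered at the point $p(F)$, and identify
$p^{-1}(D)$ with $F\times D$. Put
\[
Y_0=Y\setminus(F\times\operatorname{int}D),\qquad \partial Y_0=F\times S^1.
\]
Let $P$ be a sphere with three holes, and let $t_c$ be the right Dehn twist about
the curve $c$ of Lemma \ref{curves}. For $n\geq 1$, define
\[
X_n=(F\times P)\cup Y_0\cup Y_0\cup Y_0 .
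\]
Here one copy of $Y_0$ is attached to each boundary component of $F\times P$ by a
map $\phi\times\mathrm{id}_{S^1}$, with $\phi=\mathrm{id}_F$ for the first two
copies and $\phi=t_c^n$ for the third. The boundary circles are parametrized so
that the orientations of the pieces match.

The projections of the four pieces fit together to give a genus-$g$ Lefschetz
fibration of $X_n$ over $P$ with its holes capped off, that is, over $S^2$. Its
singular fibers are copies of those of $p$, so it is relatively minimal. We have
$\chi(F\times P)=d$ and $\chi(Y_0)=2d+d=3d$. The products $F\times P$ and
$F\times D$ have signature zero. By Novikov additivity of the signature,
\begin{equation}\label{numbers}
\chi(X_n)=10d \qquad\text{and}\qquad \s(X_n)=3\s(Y)=-6d.
\end{equation}

\begin{theorem}\label{pi1}
For every $n\geq 1$, we have $\pi_1(X_n)\cong\Z\oplus\Z_n$.
\end{theorem}

\begin{proof}
Take a base point $*\in F$ fixed by $t_c$, and let $\mu$ be the loop
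$\{*\}\times S^1$ in $\partial Y_0$. Over $D$, a section of $p$ is the graph of a
map $D\to F$, which is homotopic to a constant. So $\mu$ is freely homotopic in
$\partial Y_0$ to the boundary of this graph. The rest of the section is a disc
in $Y_0$ with the same boundary, and thus $\mu$ is trivial in $\pi_1(Y_0)$.

Gluing $F\times D$ back to $Y_0$ only adds the relation $\mu=1$. Hence
$\pi_1(Y_0)\cong\pi_1(Y)\cong\pi_1(E)$ by Theorem \ref{block}. Under this
identification, the homomorphism
\[
\pi_1(\partial Y_0)=\pi_1(F)\times\langle\mu\rangle\longrightarrow\pi_1(Y_0)
\]
is $q_*$ on the first factor and is trivial on the second. It is therefore onto,
with kernel $N\times\langle\mu\rangle$. By van Kampen's theorem, attaching $Y_0$
by $\phi\times\mathrm{id}_{S^1}$ adds no generators, and it kills the normal
subgroup generated by $\phi_*(N)$ and the corresponding boundary loop of $P$. The
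boundary loops generate $\pi_1(P)$. Consequently, $\pi_1(X_n)$ is the quotient of
$\pi_1(F)$ by the normal subgroup generated by $N$ and $(t_c^n)_*(N)$.

In particular, $\pi_1(X_n)$ is a quotient of $\pi_1(F)/N\cong\Z^2$. So it is
abelian, and
\[
\pi_1(X_n)\cong H_1(F)\big/\big(K+(t_c^n)_*K\big).
\]
The action of $t_c^n$ on $H_1(F)$ is $a\mapsto a\pm n(a\cdot c)[c]$. Since
$[v]\in K$ and $v\cdot c=1$, the subgroup $K+(t_c^n)_*K$ is generated by $K$ and
$n[c]$. We conclude that
\[
\pi_1(X_n)\cong H_1(E)\big/\langle n\,q_*[c]\rangle\cong\Z\oplus\Z_n,
\]
because $q_*[c]$ is primitive.
\end{proof}

To exclude complex structures we use Kodaira's projectivity criterion.

\begin{theorem}[{\cite{ko}, \cite[Theorem IV.6.2]{bhpv}}]\label{kodaira}
A compact complex surface that has a holomorphic line bundle $\mathcal{L}$ with
$c_1(\mathcal{L})^2>0$ is projective.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
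The fibrations were constructed above, and Theorem \ref{pi1} gives their
fundamental groups. These groups are pairwise nonisomorphic, so the $X_n$ are
pairwise nonhomeomorphic.

Suppose that a compact complex surface $S$ is homotopy equivalent to $X_n$, by a
map that may preserve or reverse orientation. By \eqref{numbers}, $\chi(S)=10d$
and $\s(S)=\pm 6d$. The Hirzebruch signature theorem gives
\[
c_1^2(S)=2\chi(S)+3\s(S)\geq 20d-18d>0.
\]
Theorem \ref{kodaira}, applied to the canonical bundle, shows that $S$ is
projective. By the Hodge decomposition, $b_1(S)$ is even. But
$b_1(S)=b_1(X_n)=1$, a contradiction.
\end{proof}

\begin{remarks}
(1) The untwisted second copy of $Y$ has no effect on the fundamental group.
Without it we would have $\chi=6d$ and $\s=-4d$, so that $2\chi+3\s=0$. Adding this
copy is what allows Theorem \ref{kodaira} to replace the classification of
surfaces.

(2) Replace $P$ by a surface of genus $k$ with three holes. The same proof gives
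genus-$g$ Lefschetz fibrations over a closed surface of genus $k$ with
$H_1\cong\Z^{2k+1}\oplus\Z_n$, $\chi=(10+2k)d$ and $\s=-6d$. Their total spaces are
again not homotopy equivalent to compact complex surfaces. This recovers
R. \.{I}. Baykur's extension \cite[Theorem 1(iii)]{b} of Korkmaz's theorem to all
base genera.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{ao}
A. Akhmedov and B. Ozbagci,
{\em Exotic Stein fillings with arbitrary fundamental group},
Geom. Dedicata {\bf 195} (2018), 265--281; arXiv:1212.1743.

\bibitem{bhpv}
W. Barth, K. Hulek, C. Peters and A. Van de Ven,
{\em Compact complex surfaces}, 2nd ed.,
Ergeb. Math. Grenzgeb. (3) {\bf 4}, Springer, Berlin, 2004.

\bibitem{b}
R. \.{I}. Baykur,
{\em Non-holomorphic surface bundles and Lefschetz fibrations},
Math. Res. Lett. {\bf 19} (2012), 567--574; arXiv:1111.3417.

\bibitem{bk}
R. \.{I}. Baykur and M. Korkmaz,
{\em Small Lefschetz fibrations and exotic $4$-manifolds},
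Math. Ann. {\bf 367} (2017), 1333--1361.

\bibitem{c}
C. Cadavid,
{\em A remarkable set of words in the mapping class group},
Ph.D. dissertation, Univ. of Texas at Austin, 1998.

\bibitem{fs}
R. Fintushel and R. Stern,
{\em Families of simply connected $4$-manifolds with the same Seiberg--Witten
invariants}, Topology {\bf 43} (2004), 1449--1467.

\bibitem{gs}
R. E. Gompf and A. I. Stipsicz,
{\em $4$-manifolds and Kirby calculus},
Grad. Stud. Math. {\bf 20}, Amer. Math. Soc., Providence, 1999.

\bibitem{gu}
Y. Z. Gurtas,
{\em Positive Dehn twist expressions for some new involutions in mapping class
group}, preprint, 2004.

\bibitem{hkm}
N. Hamada, R. Kobayashi and N. Monden,
{\em Nonholomorphic Lefschetz fibrations with $(-1)$-sections},
Pacific J. Math. {\bf 298} (2019), 375--398.

\bibitem{ko}
K. Kodaira,
{\em On the structure of compact complex analytic surfaces, I},
Amer. J. Math. {\bf 86} (1964), 751--798.

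\bibitem{k}
M. Korkmaz,
{\em Noncomplex smooth $4$-manifolds with Lefschetz fibrations},
Internat. Math. Res. Notices {\bf 2001}, no. 3, 115--128.

\bibitem{m}
Y. Matsumoto,
{\em Lefschetz fibrations of genus two -- a topological approach},
in Topology and Teichm\"uller Spaces (Katinkulta, 1995),
World Sci., River Edge, 1996, 123--148.

\bibitem{mi}
R. Miranda,
{\em Algebraic curves and Riemann surfaces},
Grad. Stud. Math. {\bf 5}, Amer. Math. Soc., Providence, 1995.

\bibitem{os}
B. Ozbagci and A. I. Stipsicz,
{\em Noncomplex smooth $4$-manifolds with genus-$2$ Lefschetz fibrations},
Proc. Amer. Math. Soc. {\bf 128} (2000), 3125--3128.

\end{thebibliography}
\end{document}
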